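\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\scrd}{\mathscr{D}}
\newcommand{\scrt}{\mathscr{T}}
\newcommand{\scru}{\mathscr{U}}
\newcommand{\scrv}{\mathscr{V}}
\newcommand{\scrw}{\mathscr{W}}
\newcommand{\cH}{\check{H}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Indecomposable homogeneous curves that do not decompose to solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an indecomposable homogeneous curve that contains the Menger curve, is pointed 1-movable, and cannot be mapped onto any solenoid. This gives a negative answer to Rogers' question of whether every cyclic, indecomposable, homogeneous curve decomposes to a solenoid. We also obtain continuum many hereditarily unicoherent counterexamples.
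\end{abstract}

\section{Introduction}

Indecomposable homogeneous curves are scarce. The familiar ones are the pseudo-arc, the solenoids, and the solenoids of pseudo-arcs \cite{Rogers77}. Apart from the pseudo-arc, these are \textit{cyclic}, meaning that the first integral \v{C}ech cohomology group is nonzero, and they share a common structure. Say that a curve \textit{decomposes to a solenoid} if it has a continuous decomposition into homogeneous tree-like continua (possibly points) whose quotient space is a solenoid or a circle.

In his program for classifying homogeneous curves, Rogers asked whether every cyclic, indecomposable, homogeneous curve decomposes to a solenoid; see the surveys \cite{Rogers83,Rogers92}. The answer is affirmative for circle-like curves \cite{HR77} and for atriodic curves having a decomposable subcontinuum \cite{Hagopian84}. Rogers \cite{Rogers90} obtained the same answer for inverse limits of graphs with a single cycle, and Krupski and Rogers \cite{KR91} extended this to inverse limits of graphs of bounded first Betti number. We show that the answer in general is negative, even if the quotient map is replaced by an arbitrary continuous surjection. Theorem \ref{main} gives the following.

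\medskip
\textit{There is an indecomposable homogeneous curve $X$, each point of which lies in a Menger curve contained in $X$. The curve $X$ is cyclic and pointed 1-movable, and no solenoid is a continuous image of $X$.}
\medskip

In particular, every curve embeds in an indecomposable homogeneous curve.

One might hope to save the question by excluding simple closed curves. Theorem \ref{unicoherent} and Corollary \ref{many} show that this does not help.

\medskip
\textit{Every homogeneous curve is a light open image of a hereditarily unicoherent, indecomposable, homogeneous curve. There are continuum many cyclic curves of the latter kind that do not decompose to solenoids.}
\medskip

Homogeneous inverse limits of Menger curves have been studied before. Case \cite{Case61} and Rogers \cite{Rogers84} obtained aposyndetic examples. Prajs \cite{Prajs02} gave a general method for producing homogeneous compacta from towers of covering spaces, and used it to find an arcwise connected homogeneous curve that is not locally connected. All of these examples are decomposable. Our second result is also obtained from a tower of coverings.

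For the curve $X$ we use different bonding maps. Each one folds together two copies of the Menger curve that have been glued along a closed set. Such \textit{doublings} are instances of Pasynkov's partial products \cite{Pasynkov65}. Gluing along very small sets forces indecomposability, while the two sections of a doubling keep copies of the Menger curve in the limit.

The difficulty is homogeneity, since a homeomorphism lifts through a doubling only if it preserves the gluing set. We replace exact lifting by an approximate back-and-forth argument, of the kind developed for Fra\"{\i}ss\'{e} limits by Irwin and Solecki \cite{IS06}, Kubi\'{s} \cite{Kubis12}, and Barto\v{s} and Kubi\'{s} \cite{BK22}. A Fra\"{\i}ss\'{e} limit need not be topologically homogeneous: the limit of finite connected graphs with confluent epimorphisms is not \cite{CKR22}. For doublings, however, the back-and-forth can be carried out with arbitrary base points. For the \textit{absorbing} sequences of Definition \ref{absorbing}, Theorem \ref{homogeneity} reads:

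\medskip
\textit{If $X$ and $X'$ are limits of absorbing sequences of doublings, then for any $x\in X$ and $x'\in X'$ there is a homeomorphism $X\to X'$ taking $x$ to $x'$.}
\medskip

The sections are arranged as follows.

Section 2 fixes terminology and states the results we quote on the Menger curve, homogeneous continua, and nerves.

Section 3 introduces doublings and shows that they can be amalgamated. In Section 4 this is used to construct an absorbing sequence.

Section 5 contains the proof of Theorem \ref{homogeneity}.

Sections 6 and 7 give the counterexamples. In Section 6 we verify the remaining properties of $X$, and in Section 7 we treat the hereditarily unicoherent case.

\section{Preliminaries and Definitions}

All spaces are metrizable and all maps are continuous. We write $\rho$ for the metric of a space and also for the uniform distance between maps.

\subsection{Continua and the Menger curve}

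A \textit{continuum} is a nonempty compact connected metric space, a \textit{curve} is a one-dimensional continuum, and a \textit{Peano continuum} is a locally connected continuum. A continuum is \textit{indecomposable} if it is not the union of two proper subcontinua. It is \textit{hereditarily unicoherent} if the intersection of any two subcontinua is connected or empty. It is \textit{homogeneous} if its homeomorphism group acts transitively. A map is \textit{light} if its fibers are totally disconnected. By a \textit{perfect} set we mean a nonempty closed set without isolated points.

Throughout, $M$ denotes the Menger curve with a fixed metric. It contains a copy of every curve. Since $M$ is one-dimensional, it retracts onto each simple closed curve that it contains. A \textit{local cut point} is a point that separates one of its connected open neighborhoods.

\begin{theorem}[Anderson \cite{Anderson58a,Anderson58b}]\label{anderson}
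The Menger curve is homogeneous. A locally connected curve is homeomorphic to $M$ if and only if it has no local cut points and none of its nonempty open subsets embeds in the plane.
\end{theorem}

\begin{theorem}[Effros \cite{Effros65}; see \cite{Ungar75}]\label{effros}
Let $Y$ be a homogeneous continuum and $\eta>0$. There is $\delta>0$ such that, whenever $\rho(a,b)<\delta$, some homeomorphism $h$ of $Y$ satisfies $h(a)=b$ and $\rho(h,\id)<\eta$.
\end{theorem}

A \textit{solenoid} is the inverse limit $\Sigma$ of a sequence of circles with bonding maps $z\mapsto z^{n_i}$, where each $n_i\geq 2$. It is a compact abelian group that is not locally connected, and its proper subcontinua are arcs or points. In particular, every Peano continuum in $\Sigma$ is an arc or a point. The projection $\chi:\Sigma\to S^1$ to the first circle has totally disconnected kernel, and there is a continuous homomorphism $\theta:\mathbb{R}\to\Sigma$ with $\chi\theta(t)=e^{it}$.

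\subsection{Inverse limits and nerves}

Consider an inverse sequence of curves $X_n$, $n\geq 0$, with surjective bonding maps $f_n:X_{n+1}\to X_n$. For $k\leq n$ put $f_{k,n}=f_k\circ\dots\circ f_{n-1}$, with $f_{k,k}=\id$. The limit $X$ is a curve, the coordinate maps $p_n:X\to X_n$ are surjective, and the sets $p_n^{-1}(U)$ with $U$ open form a basis. By compactness, given $\varepsilon>0$, for every sufficiently large $n$ there is $r>0$ such that
\begin{equation}\label{smallfibers}
\rho(p_n(u),p_n(u'))\leq r\quad\Longrightarrow\quad\rho(u,u')<\varepsilon .
\end{equation}

A \textit{based cover} of a pointed continuum $(Y,y)$ is a finite open cover $\scru$ in which exactly one member $U_0$ contains $y$. Let $N(\scru)$ be the geometric realization of its nerve, based at the vertex $U_0$. A \textit{canonical map} is a based map $Y\to N(\scru)$ under which the preimage of the open star of each vertex $U$ lies in $U$. Canonical maps exist, are unique up to based homotopy, and commute up to based homotopy with the maps of nerves induced by refinement. The continuum is \textit{pointed 1-movable} if the inverse system of groups $\pi_1(N(\scru))$ satisfies the Mittag-Leffler condition. See \cite{MS82} for these notions. We need the following consequence of the exact sequence of Brazas and Fabel.

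\begin{proposition}[{\cite[Section 5]{BF14}}]\label{nerve}
If $\scru$ is a based cover of a Peano continuum $(Y,y)$ by path connected sets, then a canonical map induces a surjection $\pi_1(Y,y)\to\pi_1(N(\scru))$.
\end{proposition}

\section{Doublings and their properties}

\begin{definition}
Let $F$ be a nonempty closed subset of $M$ and let $N$ be a compact metric space. A map $d:N\to M$ is a \textit{doubling along} $F$ if there are maps $s_+,s_-:M\to N$ such that
\[
d s_+=d s_-=\id,\qquad N=s_+(M)\cup s_-(M),\qquad F=\{a\in M\mid s_+(a)=s_-(a)\}.
\]
We call $s_+$ and $s_-$ the \textit{sections} of $d$.
\end{definition}

\begin{example}\label{model}
Every nonempty closed $F\subseteq M$ occurs. Take $s_\pm(a)=(a,\pm\rho(a,F))\in M\times\mathbb{R}$, let $N$ be the union of the two images, and let $d$ be the first coordinate.
\end{example}

\begin{remark}\label{sheets}
The sections are embeddings and $d^{-1}(a)=\{s_+(a),s_-(a)\}$. The rule $\tau(s_\pm(a))=s_\mp(a)$ therefore defines a homeomorphism $\tau$ of $N$ with $d\tau=d$, and the fibers of $d$ are the orbits of $\tau$. Moreover, $N\setminus d^{-1}(F)$ is the disjoint union of the two open sets
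\[
s_+(M\setminus F)=N\setminus s_-(M)\quad\text{and}\quad s_-(M\setminus F)=N\setminus s_+(M),
\]
which we call the \textit{sheets} of $d$.
\end{remark}

\begin{proposition}\label{doubleismenger}
If $d:N\to M$ is a doubling along a perfect set $F$, then $N$ is homeomorphic to $M$.
\end{proposition}

\begin{proof}
We check the conditions of Theorem \ref{anderson}. As the union of two intersecting copies of $M$, the space $N$ is a Peano continuum, and it is one-dimensional by the sum theorem. A nonempty open subset of $N$ contains a nonempty open subset of one of these copies, so it does not embed in the plane.

We claim that each $b\in N$ has arbitrarily small open neighborhoods $V'$ with $V'\setminus\{b\}$ connected. Let $a=d(b)$ and let $V$ be a small connected open neighborhood of $a$. Then $V\setminus\{a\}$ is connected. If $a\notin F$, choose $V$ disjoint from $F$, and let $V'$ be whichever of the open sets $s_\pm(V)$ contains $b$. If $a\in F$, let $V'=d^{-1}(V)$. In this case
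\[
V'\setminus\{b\}=s_+(V\setminus\{a\})\cup s_-(V\setminus\{a\}),
\]
and the two connected sets on the right meet because $a$ is not isolated in $F$. This proves the claim.

Suppose now that $W$ is a connected open neighborhood of $b$ and that $W\setminus\{b\}$ is the union of disjoint open sets $A$ and $B$. Choose $V'\subseteq W$ as in the claim. We may assume $V'\setminus\{b\}\subseteq A$. Then $A\cup\{b\}$ is open, so $B$ is empty. Thus $b$ is not a local cut point.
\end{proof}

\begin{definition}
Let $\scrd$ be the set of all maps $M\to M$ that are doublings along perfect sets. Let $\scrt$ be the set of finite composites of members of $\scrd$.
\end{definition}

Members of $\scrt$ are surjective. Every homeomorphism of $M$ belongs to $\scrd$, being a doubling along $M$. By Example \ref{model} and Proposition \ref{doubleismenger}, the set $\scrd$ contains a doubling along each perfect subset of $M$.

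\begin{lemma}\label{amalgamation}
Let $d\in\scrd$ be a doubling along $F$ and let $g\in\scrt$. There are a doubling $d'\in\scrd$ along $g^{-1}(F)$ and a map $g'\in\scrt$ such that $g d'=d g'$.
\end{lemma}

\begin{proof}
Suppose first that $g\in\scrd$ is a doubling along $E$. Let $s_\pm$ be the sections of $d$ and $t_\pm$ those of $g$. Put
\[
P=\{(a,b)\in M\times M\mid g(a)=d(b)\},
\]
with coordinate maps $c_1,c_2:P\to M$. The maps $a\mapsto(a,s_\pm g(a))$ are right inverses of $c_1$. Their images cover $P$, and they agree exactly on $g^{-1}(F)$. Hence $c_1$ is a doubling along $g^{-1}(F)=t_+(F)\cup t_-(F)$, which is perfect. Symmetrically, $c_2$ is a doubling along the perfect set $d^{-1}(E)$. Proposition \ref{doubleismenger} gives a homeomorphism $\varphi:M\to P$, and we take $d'=c_1\varphi$ and $g'=c_2\varphi$.

In general, write $g=g_1e$, where $e\in\scrd$ and $g_1$ is a shorter composite. By induction, $g_1d_1=dg_1'$ with $d_1\in\scrd$ a doubling along $g_1^{-1}(F)$ and $g_1'\in\scrt$. By the first case, $ed'=d_1e'$ with $d'\in\scrd$ a doubling along $e^{-1}g_1^{-1}(F)=g^{-1}(F)$ and $e'\in\scrd$. Then $gd'=g_1d_1e'=d(g_1'e')$.
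\end{proof}

\section{Absorbing sequences}

A \textit{sequence of doublings} is an inverse sequence in which every space is $M$ and every bonding map $f_n$ lies in $\scrd$. Let $X$ be its limit. A \textit{projection} of $X$ is a map of the form $gp_k:X\to M$ with $k\geq0$ and $g\in\scrt$. Projections are surjective, and a projection followed by a homeomorphism of $M$ is again a projection.

\begin{definition}\label{absorbing}
A sequence of doublings with limit $X$ is \textit{absorbing} if, for every projection $q$ of $X$, every $d\in\scrd$, and every $\varepsilon>0$, there is a projection $q'$ of $X$ with $\rho(dq',q)<\varepsilon$.
\end{definition}

\begin{proposition}\label{existence}
There is an absorbing sequence $(f_n)$ with the following additional property. For each $k\geq0$ and each nonempty open $U\subseteq M$, there are infinitely many $n\geq k$ such that $f_n$ is a doubling along a subset of $f_{k,n}^{-1}(U)$.
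\end{proposition}

\begin{proof}
The space of maps $M\to M$ is separable in the uniform metric. Hence there are countable dense subsets $\scrd_0\subseteq\scrd$ and $\scrt_0\subseteq\scrt$. We may assume $\id\in\scrt_0$. Every nonempty open subset of $M$ contains an arc, which is a perfect set, and $M$ has a countable basis. So we may also assume that, for each nonempty open $U$, some member of $\scrd_0$ is a doubling along a subset of $U$.

List the triples in $\{0,1,2,\dots\}\times\scrt_0\times\scrd_0$ as $(k_n,g_n,d_n)$, $n\geq0$, so that $k_n\leq n$ and each triple occurs infinitely often. Let $d_n$ be a doubling along $F_n$. Having chosen $f_0,\dots,f_{n-1}$, apply Lemma \ref{amalgamation} to $d_n$ and $g_nf_{k_n,n}$. We obtain a doubling $f_n\in\scrd$ along $(g_nf_{k_n,n})^{-1}(F_n)$ and a map $g_n'\in\scrt$ with $g_nf_{k_n,n}f_n=d_ng_n'$. On the limit this gives
\begin{equation}\label{exactlift}
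g_np_{k_n}=d_ng_n'p_{n+1}.
\end{equation}

Let $q=gp_k$, $d\in\scrd$, and $\varepsilon>0$ be given. Choose $n$ with $k_n=k$, $\rho(g_n,g)<\varepsilon/2$, and $\rho(d_n,d)<\varepsilon/2$. By (\ref{exactlift}), the projection $q'=g_n'p_{n+1}$ satisfies
\[
\rho(dq',q)\leq\rho(dq',d_nq')+\rho(g_np_k,gp_k)<\varepsilon.
\]
Thus the sequence is absorbing. For the additional property, take those $n$ for which $k_n=k$, $g_n=\id$, and $F_n\subseteq U$.
\end{proof}

\section{A homogeneity theorem}

\begin{theorem}\label{homogeneity}
Let $X$ and $X'$ be limits of absorbing sequences of doublings. For any $x\in X$ and $x'\in X'$ there is a homeomorphism $X\to X'$ taking $x$ to $x'$. In particular, $X$ is homogeneous.
\end{theorem}

The proof occupies the next two subsections. We first strengthen Definition \ref{absorbing} so that the value of the new projection at one point can be prescribed. We then apply this alternately to $X$ and $X'$.

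\subsection{Lifting with a base point}

\begin{lemma}\label{pointed}
Let $X$ be the limit of an absorbing sequence, $q$ a projection of $X$, and $x\in X$. Suppose $g\in\scrt$ and $a\in M$ satisfy $g(a)=q(x)$. For every $\varepsilon>0$ there is a projection $q'$ of $X$ such that
\[
q'(x)=a\quad\text{and}\quad\rho(gq',q)<\varepsilon.
\]
\end{lemma}

\begin{proof}
Suppose first that $g=d\in\scrd$, and let $\tau$ be the involution of Remark \ref{sheets}. Choose $\eta>0$ so that $d$ takes points at distance less than $\eta$ to points at distance less than $\varepsilon/2$. Let $\delta$ be given by Theorem \ref{effros} for $M$ and $\eta$. Since $M$ is compact, there is $\kappa\in(0,\varepsilon/2)$ such that every $b\in M$ with $\rho(d(b),q(x))<\kappa$ is at distance less than $\delta$ from the fiber
\[
d^{-1}(q(x))=\{a,\tau(a)\}.
\]
We also take $\kappa$ so small that, for each such $b$, one of $b$ and $\tau(b)$ is at distance less than $\delta$ from $a$. This is possible by the continuity of $\tau$.

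Since the sequence is absorbing, there is a projection $q_1$ with $\rho(dq_1,q)<\kappa$. Replacing $q_1$ by $\tau q_1$ does not change $dq_1$, so we may assume $\rho(q_1(x),a)<\delta$. Choose a homeomorphism $h$ of $M$ with $h(q_1(x))=a$ and $\rho(h,\id)<\eta$. The projection $q'=hq_1$ takes $x$ to $a$, and
\[
\rho(dq',q)\leq\rho(dhq_1,dq_1)+\rho(dq_1,q)<\varepsilon.
\]

In general, write $g=g_1d$, where $d\in\scrd$ and $g_1$ is a shorter composite. By induction there is a projection $q_1$ with $q_1(x)=d(a)$ and $\rho(g_1q_1,q)<\varepsilon/2$. By the first case and the uniform continuity of $g_1$, there is a projection $q'$ with $q'(x)=a$ and $\rho(g_1dq',g_1q_1)<\varepsilon/2$. This $q'$ is as required.
\end{proof}

\subsection{The back-and-forth argument}

\begin{proof}[Proof of Theorem \ref{homogeneity}]
For $i\geq0$ we construct a projection $\alpha_i$ of $X$, a projection $\beta_i$ of $X'$, and a number $r_i>0$. Writing
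\[
R_i=\{(u,v)\in X\times X'\mid\rho(\alpha_i(u),\beta_i(v))\leq r_i\},
\]
we require the following.
\begin{enumerate}
\item $\alpha_i(x)=\beta_i(x')$.
\item If $i\geq1$, then $R_i\subseteq R_{i-1}$.
\item If $i$ is odd and $(u,v),(u',v)\in R_i$, then $\rho(u,u')<1/i$.
\item If $i\geq2$ is even and $(u,v),(u,v')\in R_i$, then $\rho(v,v')<1/i$.
\end{enumerate}
Since $M$ is homogeneous, there are projections $\alpha_0$ and $\beta_0$ satisfying condition 1. Put $r_0=1$.

Suppose $i$ is odd and the data for $i-1$ have been chosen. Write $\alpha_{i-1}=gp_k$ with $g\in\scrt$. Choose $n\geq k$ and $r>0$ so that (\ref{smallfibers}) holds in $X$ with $\varepsilon=1/i$. Set
\[
\alpha_i=p_n\quad\text{and}\quad G=gf_{k,n}\in\scrt,
\]
so that $G\alpha_i=\alpha_{i-1}$. In particular, $G(\alpha_i(x))=\beta_{i-1}(x')$. By Lemma \ref{pointed}, applied to $X'$, there is a projection $\beta_i$ with
\[
\beta_i(x')=\alpha_i(x)\quad\text{and}\quad\rho(G\beta_i,\beta_{i-1})<r_{i-1}/2.
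\]
Choose $r_i\in(0,r/2)$ so that $G$ takes points at distance at most $r_i$ to points at distance less than $r_{i-1}/2$. Conditions 1 and 3 hold by construction. If $(u,v)\in R_i$, then
\[
\rho(\alpha_{i-1}(u),\beta_{i-1}(v))\leq\rho(G\alpha_i(u),G\beta_i(v))+\rho(G\beta_i(v),\beta_{i-1}(v))<r_{i-1},
\]
which gives condition 2. For even $i$, exchange the roles of $X$ and $X'$.

Let $R=\bigcap_iR_i$. Since $\alpha_i$ and $\beta_i$ are surjective, each $R_i$ maps onto both factors of $X\times X'$. The sets $R_i$ are compact and nested, so $R$ also maps onto both factors. By conditions 3 and 4, both coordinate maps are injective on $R$. They are therefore homeomorphisms, and $R$ is the graph of a homeomorphism $X\to X'$. By condition 1, $(x,x')\in R$.
\end{proof}

\section{An indecomposable homogeneous curve}

In this section, $X$ is the limit of the sequence given by Proposition \ref{existence}. By Theorem \ref{homogeneity}, any other absorbing sequence has the same limit up to homeomorphism.

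\begin{theorem}\label{main}
The space $X$ is a homogeneous curve with the following properties.
\begin{enumerate}
\item $X$ is indecomposable.
\item For each $x\in X$ and $\varepsilon>0$ there are a copy $Z\subseteq X$ of the Menger curve with $x\in Z$ and a retraction $r:X\to Z$ with $\rho(r,\id)<\varepsilon$.
\item $X$ is cyclic and pointed 1-movable.
\item Every map from $X$ to a solenoid has an arc or a point as its image.
\end{enumerate}
\end{theorem}

\begin{proof}
The space $X$ is a curve, and it is homogeneous by Theorem \ref{homogeneity}.

(1) If $X$ were the union of two proper subcontinua, each would have nonempty interior. Suppose then that $K$ is a proper subcontinuum with nonempty interior. There are indices $k,m$ and nonempty open sets $U,V\subseteq M$ such that
\[
K\cap p_k^{-1}(U)=\emptyset\quad\text{and}\quad p_m^{-1}(V)\subseteq K.
\]
By Proposition \ref{existence}, there is $n\geq\max(k,m)$ such that $f_n$ is a doubling along a set $F\subseteq f_{k,n}^{-1}(U)$. Then $p_n(K)$ misses $F$. Hence the connected set $p_{n+1}(K)$ misses $f_n^{-1}(F)$ and lies in one sheet of $f_n$.

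Choose $a\in f_{m,n}^{-1}(V)$. Then $p_n^{-1}(a)\subseteq K$. Since the coordinate maps are surjective, it follows that $a\notin F$ and that $f_n^{-1}(a)\subseteq p_{n+1}(K)$. But $f_n^{-1}(a)$ has a point in each sheet, a contradiction.

(2) Choose $k$ so that the fibers of $p_k$ have diameter less than $\varepsilon$. For each $n\geq k$, one of the two sections of $f_n$ takes $p_n(x)$ to $p_{n+1}(x)$; call it $s_n$. Define $\sigma:M\to X$ by
\[
p_n\sigma=f_{n,k}\quad(n\leq k),\qquad p_n\sigma=s_{n-1}\circ\dots\circ s_k\quad(n>k).
\]
Then $p_k\sigma=\id$ and $\sigma(p_k(x))=x$. Thus $Z=\sigma(M)$ is a Menger curve containing $x$, and $r=\sigma p_k$ is a retraction onto $Z$. Since $p_kr=p_k$, we have $\rho(r,\id)<\varepsilon$.

(3) By (2), $X$ retracts onto a Menger curve and hence onto a circle. So $X$ is cyclic.

Let $\scru$ be a based cover of $(X,x)$. Choose $\lambda>0$ so that every set of diameter at most $\lambda$ lies in a member of $\scru$. Take $Z$ and $r$ as in (2) with $\varepsilon=\lambda/3$. Let $\scrv$ be a based cover of $(Z,x)$ by path connected sets of diameter less than $\lambda/3$. Then $\scrw=\{r^{-1}(V)\mid V\in\scrv\}$ is a based cover of $X$ refining $\scru$, and $N(\scrw)=N(\scrv)$ because $r$ is surjective.

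If $c:Z\to N(\scrv)$ is canonical, then $cr:X\to N(\scrw)$ is canonical and restricts to $c$ on $Z$. By Proposition \ref{nerve}, the homomorphism $\pi_1(X,x)\to\pi_1(N(\scrw))$ is surjective. It factors through $\pi_1(N(\scrw'))$ for every based cover $\scrw'$ refining $\scrw$. Hence each $\pi_1(N(\scrw'))\to\pi_1(N(\scrw))$ is surjective, and the image of $\pi_1(N(\scrw'))$ in $\pi_1(N(\scru))$ does not depend on $\scrw'$. This is the Mittag-Leffler condition.

(4) Let $f:X\to\Sigma$ be a map to a solenoid, and let $\chi$ and $\theta$ be as in Section 2.1. By (2), there is a retraction $r$ onto a Menger curve $Z$ so close to the identity that $\chi fr$ is homotopic to $\chi f$. The Peano continuum $f(Z)$ is an arc or a point, so $\chi fr$ is null-homotopic. Therefore $\chi f=e^{i\phi}$ for some map $\phi:X\to\mathbb{R}$.

The map $u\mapsto f(u)\,\theta(-\phi(u))$ takes the connected space $X$ into the totally disconnected kernel of $\chi$, so it is constant. Consequently $f(X)$ is a translate of $\theta(\phi(X))$. This is a Peano continuum, and hence an arc or a point.
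\end{proof}

\begin{corollary}\label{answer}
There is a cyclic, indecomposable, homogeneous curve that does not decompose to a solenoid. It can be chosen to contain a copy of every curve.
\end{corollary}

\begin{proof}
By Theorem \ref{main}(4), no quotient of $X$ is a solenoid. If a decomposition of $X$ into continua had a circle as its quotient, then the preimages of two complementary closed semicircles would be proper subcontinua covering $X$. This contradicts Theorem \ref{main}(1). Finally, $X$ contains the Menger curve.
\end{proof}

\section{Hereditarily unicoherent examples}

The curve $X$ contains many simple closed curves. We now produce counterexamples that contain none. Towers of regular coverings are a classical source of homogeneous spaces \cite{McCord65,Prajs02}. The point here is to use enough coverings to annihilate all first cohomology with coefficients in $\bbz/p$.

We use the following standard facts about the \v{C}ech cohomology of a compact metric space $Y$. The group $\cH^1(Y;\bbz/p)$ is countable and naturally classifies principal $\bbz/p$-bundles over $Y$. Also, \v{C}ech cohomology takes inverse limits of compacta to direct limits.

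\begin{lemma}\label{cover}
Let $Y$ be a curve and $p$ a prime. There are a curve $E$ and a light open surjection $\pi:E\to Y$ with the following properties.
\begin{enumerate}
\item $\pi^*$ is zero on $\cH^1(Y;\bbz/p)$ and injective on $\cH^1(Y;\bbz/\ell)$ for each prime $\ell\neq p$.
\item Let $C$ be a continuum and $\varphi:C\to Y$ a map inducing zero on $\cH^1(Y;\bbz/p)$. If $c\in C$ and $e\in E$ satisfy $\pi(e)=\varphi(c)$, then $\varphi$ has a unique lift to $E$ taking $c$ to $e$.
\item If $h$ is a homeomorphism of $Y$ and $h\pi(e)=\pi(e')$, then there is a homeomorphism $\tilde h$ of $E$ with $\pi\tilde h=h\pi$ and $\tilde h(e)=e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose principal $\bbz/p$-bundles $B_1,B_2,\dots$ whose classes form a basis of $\cH^1(Y;\bbz/p)$; the list may be finite or empty. Let $E_m$ be the fiber product of $B_1,\dots,B_m$ over $Y$, with $E_0=Y$. Let $E$ be the inverse limit of the $E_m$, and $\pi:E\to Y$ the natural map. The bonding maps are finite coverings, so $\pi$ is a light open surjection and $\dim E\leq1$.

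Each $E_m$ is a principal $(\bbz/p)^m$-bundle. Every nonempty clopen subset of $E_m$ maps onto $Y$, so $E_m$ has finitely many components and the group permutes them transitively. If there were more than one, the stabilizer of a component would lie in the kernel of a nonzero homomorphism $(\bbz/p)^m\to\bbz/p$. The associated $\bbz/p$-bundle would then have a section, contradicting the linear independence of the classes of $B_1,\dots,B_m$. Thus every $E_m$ is connected, and $E$ is a curve.

(1) Each $B_i$ becomes trivial over $E$, which gives the first assertion. A nonzero class in $\cH^1(Y;\bbz/\ell)$ is represented by an $\ell$-sheeted covering $B$, which is connected by the argument above. If this class vanishes on $E$, then it vanishes on some $E_m$, so there is a map $E_m\to B$ over $Y$. The cardinality of the fibers of this map is locally constant on $B$, hence constant. Therefore $\ell$ divides $p^m$, and $\ell=p$.

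(2) Each bundle $\varphi^*B_i$ is trivial. Since $C$ is connected, $\varphi$ has exactly one lift to $B_i$ with a prescribed value at $c$. Together these lifts give the unique lift to $E$.

(3) By (1), the maps $h\pi$ and $h^{-1}\pi$ induce zero on $\cH^1(Y;\bbz/p)$. By (2), they have lifts $E\to E$ taking $e$ to $e'$ and $e'$ to $e$, respectively. Both composites of these lifts are lifts of $\pi$ with a fixed point, so by uniqueness both are the identity.
\end{proof}

\begin{theorem}\label{unicoherent}
Let $Y$ be a homogeneous curve and $S$ a nonempty set of primes. There are a hereditarily unicoherent, indecomposable, homogeneous curve $Y_S$ and a light open surjection $Y_S\to Y$ such that:
\begin{enumerate}
\item $\cH^1(Y_S;\bbz/p)=0$ for $p\in S$, while $\cH^1(Y;\bbz/\ell)$ injects into $\cH^1(Y_S;\bbz/\ell)$ for each prime $\ell\notin S$;
\item every simple triod in $Y$ lifts to a simple triod in $Y_S$.
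\end{enumerate}
\end{theorem}

\begin{proof}
Choose a sequence $\ell_0,\ell_1,\dots$ in $S$ in which each member of $S$ occurs infinitely often. Put $Y_0=Y$, and let $Y_{k+1}\to Y_k$ be given by Lemma \ref{cover} for the prime $\ell_k$. The inverse limit $Y_S$ is a curve. Since the bonding maps are light open surjections, so is $Y_S\to Y$.

Given two points of $Y_S$, choose a homeomorphism of $Y$ taking the initial coordinate of the first to that of the second. Lift it successively by Lemma \ref{cover}(3), matching the coordinates at each stage. The resulting homeomorphism of $Y_S$ takes the first point to the second. Thus $Y_S$ is homogeneous.

Statement (1) follows from Lemma \ref{cover}(1) and the continuity of \v{C}ech cohomology. A simple triod is contractible, so its inclusion lifts through every stage by Lemma \ref{cover}(2). A lift of an embedding is an embedding, which proves (2).

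Fix $p\in S$, and let $A$ and $B$ be intersecting subcontinua of $Y_S$. As $Y_S$ is one-dimensional, $\cH^2(Y_S,A\cup B;\bbz/p)=0$. The exact sequence of the pair and (1) then give $\cH^1(A\cup B;\bbz/p)=0$. By the Mayer--Vietoris sequence, the reduced zeroth cohomology of $A\cap B$ vanishes, so $A\cap B$ is connected. Thus $Y_S$ is hereditarily unicoherent. By a theorem of Jones \cite{Jones51}, every homogeneous hereditarily unicoherent continuum is indecomposable.
\end{proof}

\begin{corollary}\label{many}
There are continuum many pairwise non-homeomorphic cyclic, indecomposable, homogeneous curves that contain simple triods, contain no simple closed curves, and do not decompose to solenoids.
\end{corollary}

\begin{proof}
Apply Theorem \ref{unicoherent} with $Y=M$ and with $S$ a nonempty proper subset of the primes. The curve $M_S$ contains a simple triod $T$. Being hereditarily unicoherent, it contains no simple closed curve.

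Since $M$ retracts onto a circle, $\cH^1(M;\bbz/\ell)\neq0$ for every prime $\ell$. Hence $S$ is exactly the set of primes $p$ with $\cH^1(M_S;\bbz/p)=0$, and different sets $S$ give non-homeomorphic curves. Because $M_S$ is one-dimensional, reduction of coefficients $\cH^1(M_S;\bbz)\to\cH^1(M_S;\bbz/\ell)$ is surjective. Taking $\ell\notin S$ shows that $M_S$ is cyclic.

Suppose that $M_S$ decomposes to a solenoid, and let $Q$ be an element of the decomposition. Krupski and Prajs \cite{KP90} proved that every subcontinuum of a homogeneous tree-like continuum is indecomposable, so $Q$ contains no arc. By hereditary unicoherence, $Q\cap T$ is connected or empty. Every nondegenerate subcontinuum of $T$ contains an arc, so $Q\cap T$ has at most one point. The quotient map therefore embeds $T$ in a solenoid or a circle, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson58a} R.D. Anderson, \textit{A characterization of the universal curve and a proof of its homogeneity}, Ann. of Math. (2) 67 (1958), 313--324.

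\bibitem{Anderson58b} R.D. Anderson, \textit{One-dimensional continuous curves and a homogeneity theorem}, Ann. of Math. (2) 68 (1958), 1--16.

\bibitem{BK22} A. Barto\v{s}, W. Kubi\'{s}, \textit{Hereditarily indecomposable continua as generic mathematical structures}, arXiv:2208.06886.

\bibitem{BF14} J. Brazas, P. Fabel, \textit{Thick Spanier groups and the first shape group}, Rocky Mountain J. Math. 44 (2014), 1415--1444.

\bibitem{Case61} J.H. Case, \textit{Another 1-dimensional homogeneous continuum which contains an arc}, Pacific J. Math. 11 (1961), 455--469.

\bibitem{CKR22} W.J. Charatonik, A. Kwiatkowska, R.P. Roe, \textit{The projective Fra\"{\i}ss\'{e} limit of the family of all connected finite graphs with confluent epimorphisms}, arXiv:2206.12400.

\bibitem{Effros65} E.G. Effros, \textit{Transformation groups and $C^*$-algebras}, Ann. of Math. (2) 81 (1965), 38--55.

\bibitem{Hagopian84} C.L. Hagopian, \textit{Atriodic homogeneous continua}, Pacific J. Math. 113 (1984), 333--347.

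\bibitem{HR77} C.L. Hagopian, J.T. Rogers, Jr., \textit{A classification of homogeneous, circle-like continua}, Houston J. Math. 3 (1977), 471--474.

\bibitem{IS06} T. Irwin, S. Solecki, \textit{Projective Fra\"{\i}ss\'{e} limits and the pseudo-arc}, Trans. Amer. Math. Soc. 358 (2006), 3077--3096.

\bibitem{Jones51} F.B. Jones, \textit{Certain homogeneous unicoherent indecomposable continua}, Proc. Amer. Math. Soc. 2 (1951), 855--859.

\bibitem{KP90} P. Krupski, J.R. Prajs, \textit{Outlet points and homogeneous continua}, Trans. Amer. Math. Soc. 318 (1990), 123--141.

\bibitem{KR91} P. Krupski, J.T. Rogers, Jr., \textit{Finitely cyclic homogeneous continua}, Proc. Amer. Math. Soc. 113 (1991), 1173--1177.

\bibitem{Kubis12} W. Kubi\'{s}, \textit{Metric-enriched categories and approximate Fra\"{\i}ss\'{e} limits}, arXiv:1210.6506.

\bibitem{MS82} S. Marde\v{s}i\'{c}, J. Segal, \textit{Shape Theory}, North-Holland, 1982.

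\bibitem{McCord65} M.C. McCord, \textit{Inverse limit sequences with covering maps}, Trans. Amer. Math. Soc. 114 (1965), 197--209.

\bibitem{Pasynkov65} B.A. Pasynkov, \textit{Partial topological products}, Trans. Moscow Math. Soc. 13 (1965), 153--271.

\bibitem{Prajs02} J.R. Prajs, \textit{A homogeneous arcwise connected non-locally-connected curve}, Amer. J. Math. 124 (2002), 649--675.

\bibitem{Rogers77} J.T. Rogers, Jr., \textit{Solenoids of pseudo-arcs}, Houston J. Math. 3 (1977), 531--537.

\bibitem{Rogers83} J.T. Rogers, Jr., \textit{Homogeneous continua}, Topology Proc. 8 (1983), 213--233.

\bibitem{Rogers84} J.T. Rogers, Jr., \textit{Aposyndetic continua as bundle spaces}, Trans. Amer. Math. Soc. 283 (1984), 49--55.

\bibitem{Rogers90} J.T. Rogers, Jr., \textit{Simply cyclic homogeneous non-tree-like curves decompose to solenoids}, Proc. Amer. Math. Soc. 108 (1990), 1059--1062.

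\bibitem{Rogers92} J.T. Rogers, Jr., \textit{Classifying homogeneous continua}, Topology Appl. 44 (1992), 341--352.

\bibitem{Ungar75} G.S. Ungar, \textit{On all kinds of homogeneous spaces}, Trans. Amer. Math. Soc. 212 (1975), 393--400.

\end{thebibliography}

\end{document}
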